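\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}

\title[Families of surfaces and integral homology]{Singular fibres of families of surfaces and integral homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

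\thanks{AMS Classification: 14D05, 14D06, 14J29, 14J30, 32S30.\\
Key words: degenerations of surfaces, homology fibre bundles, vanishing cycles, surfaces of general type, adjoint ideals.}

\begin{abstract}
We prove the smoothness conjecture of Fern\'andez de Bobadilla and Koll\'ar for projective one parameter families of surfaces of general type: if the total space is smooth and the integral homology of the fibres is locally constant, then every fibre is smooth.

More generally, we show that a projective counterexample in relative dimension two over a disc has fibres which are properly elliptic, or birational to a bielliptic surface with canonical class of order six. Both cases are known to occur. Finally we show that the statement for surfaces of general type fails without projectivity.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $f : X \to \Delta$ be a proper holomorphic map from a complex manifold onto a disc. We ask whether $f$ can have a singular fibre although the integral homology of its fibres is locally constant, that is, although $f$ is a $\ZZ$-homology fibre bundle.

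For families of curves the answer is negative and classical. By the Zeuthen--Segre formula \cite[III.11]{bhpv} a singular fibre changes the Euler number, unless it is a multiple of a smooth elliptic curve, and integral homology detects the multiplicity. Fern\'andez de Bobadilla and Koll\'ar conjectured that the answer is negative in all dimensions \cite[Conjecture 3]{fk}. For families of surfaces they proved this when the central fibre is normal.

The conjecture was recently disproved by Corr\^ea and Koll\'ar \cite{ck}, already for families of surfaces. Corr\^ea, Koll\'ar, Schreieder and Wang \cite{cksw} then gave a homotopy fibre bundle over $\PP^1$ with singular fibres and with total space a smooth projective fivefold. They also deduced from \cite{hs} that no threefold has the properties of their example. This is a global statement, which does not apply over a disc. In the examples of \cite{ck} the fibres are covered by abelian varieties, and Remark 5 of that paper asks for examples where the fibres have ample canonical class.

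Here we determine, for each class of algebraic surfaces in the Enriques classification, whether the conjecture holds for projective families over a disc. The answer is Theorem \ref{main}: {\em it fails for properly elliptic surfaces and for bielliptic surfaces with canonical class of order six, and it holds for all the others.} In particular it holds for surfaces of general type, so the examples asked for in \cite{ck} do not exist in relative dimension two. We do not treat fibres or bases of higher dimension.

Section 1 contains the statement, the examples and some topological preliminaries. In Section 2 we show that the canonical bundle of $X$ has no cohomology on certain curves supported on the critical locus. These vanishings lead in Section 3 to a numerical count on the critical locus. Its outcome, for minimal families, is that either there is a critical curve on which the canonical bundle has degree zero and no sections, or the central fibre has normal crossings and triple points.

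Up to this point rational homology suffices, provided the fibre is reduced. In Section 4 we exclude the triple points, using the unimodularity of the intersection form and a cycle modulo $2$. Section 5 completes the proof.

The last section is devoted to a degeneration of Godeaux surfaces constructed by Soukhanov \cite{so1,so2}. We show that it is a homotopy fibre bundle, and that it is not projective.

\section{Families of surfaces with constant homology}

\begin{definition}
A {\bf family of surfaces} is a proper holomorphic map $f : X \to \Delta$, with connected fibres, from a complex manifold of dimension $3$ onto a disc with coordinate $t$. It is {\bf projective} if $X$ carries a relatively ample line bundle.

We denote by $S$ the fibre over $0$, by $F$ a general fibre, and by $Z$ the critical set of $f$, with its reduced structure. We shrink $\Delta$ whenever convenient, so that $Z \subset S$ and $X$ retracts onto $S$.

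(1) Borrowing a word from \cite{cksw}, we call $S$ {\bf invisible} if $H^*(X,F;\ZZ)=0$. Equivalently, the sheaves $R^if_*\ZZ$ are locally constant, i.e., $f$ is a $\ZZ$-homology fibre bundle.

(2) We call $S$ {\bf rationally invisible} if it is reduced and $H^*(X,F;\QQ)=0$.
\end{definition}

If $S=\sum m_iS_i$, then the specialization map $F\to S$ sends $[F]$ to $\sum m_i[S_i]$. Hence an invisible fibre is reduced, so it is rationally invisible. Moreover a rationally invisible fibre is irreducible, and $[F]$ is sent to $[S]$.

\begin{theorem}\label{main}
Let $f : X\to\Delta$ be a projective family of surfaces whose central fibre is singular and invisible. Then either
\begin{enumerate}
\item $F$ has Kodaira dimension $1$, or
\item the minimal model of $F$ is a bielliptic surface whose canonical class has order $6$.
\end{enumerate}
In particular, a projective family of surfaces of general type which is a $\ZZ$-homology fibre bundle is smooth.
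\end{theorem}

Both cases occur, by the quotient construction of \cite{ck} (see also \cite[Section 2]{cksw}), which we recall.

\begin{example}\label{examples}
Let $h : Y\to\Delta$ be a family of curves, with $Y$ smooth, which is invariant under an action of $\mu_6=\mu_2\times\mu_3$. Assume that every critical point is fixed, and that near it $h=x^2-y^3$, with $\mu_2$ scaling $x$ and $\mu_3$ scaling $y$. Let $\mu_6$ act freely by translations on an elliptic curve $A$, and set $X:=(Y\times A)/\mu_6$.

Each component of $Z$ is a copy of $A/\mu_6$. On it the vanishing cycles form a local system with stalk $\ZZ[\zeta]$, where $\zeta$ is a primitive sixth root of $1$, and some loop acts by $\zeta$. Since the fundamental group is abelian, $1-\zeta$ annihilates the cohomology of this local system. But $1-\zeta$ is a unit, so $S$ is invisible.

The family of cubics $x^2z-y^3=tz^3$ gives case (2).

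For case (1) one can use the difference of two coverings of an elliptic curve $B$, a construction of \cite{cmp} (see also \cite[Section 3]{ccz}). Let $h_i : C_i\to B$, $i=1,2$, be cyclic coverings of respective degrees $2$ and $3$, whose branch loci contain the origin. Restrict $h_1-h_2 : C_1\times C_2\to B$ to a disc around the origin. Its general fibre $G$ is a connected curve covering $C_1$, so it has genus at least $2$, and $F=(G\times A)/\mu_6$ has Kodaira dimension $1$.
\end{example}

The next lemma allows us to quote the results of algebraic geometry in their usual form.

\begin{lemma}\label{algebraic}
Let $f : X\to\Delta$ be a projective family of surfaces. Then there is a projective morphism from a smooth algebraic threefold to a smooth algebraic curve, whose restriction $X_1\to\Delta$ to a small disc has the following properties: it agrees with $f$ modulo $t^2$, its general fibre $F_1$ is a deformation of $F$, and the pairs $(X,F)$ and $(X_1,F_1)$ are homeomorphic.
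\end{lemma}

\begin{proof}
The family is induced by an arc in a Hilbert scheme. This arc lifts to an arc $\gamma$ in a resolution $V$ of its Zariski closure. Choose a function $h$ on $V$, regular near $\gamma(0)$, which vanishes on the locus of singular fibres and has finite order $k\geq1$ along $\gamma$. In \'etale coordinates on $V$, let $\gamma_1$ be the Taylor polynomial of degree $k$ of $\gamma$. This is an algebraic arc.

Put $\gamma_s:=\gamma+s(\gamma_1-\gamma)$ for $0\leq s\leq1$. On a fixed small disc, $h\circ\gamma_s$ vanishes only at $0$. The induced families $X_s$ agree modulo $t^2$, so their total spaces are smooth along $S$, and their other fibres are smooth. We conclude by Ehresmann's theorem, applied to the parts of the $X_s$ lying over a small closed disc, with a marked fibre in the boundary.
\end{proof}

From now on projective families are assumed to be algebraic in this sense. We write $e$ for the topological Euler number.

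\begin{lemma}\label{topology}
Let $f$ be projective, and let $S$ be singular and rationally invisible. Let $\nu:\tS\to S$ be a projective resolution which is an isomorphism over $S\setminus Z$.

(i) $Z$ has pure dimension $1$, and $e(Z)=0$.

(ii) The map $\nu^*:H^i(S,\QQ)\to H^i(\tS,\QQ)$ is injective for all $i$, and bijective for $i=1,3$. If $S$ is invisible, the same holds with coefficients in any field.
\end{lemma}

\begin{proof}
(i) The group $H^*(X,F;\QQ)$ is the hypercohomology of the vanishing cycles, so it is a direct sum indexed by the connected components of $Z$. An isolated point would contribute its Milnor number, which is positive. Since $S$ is reduced, $Z$ has pure dimension $1$.

The monodromy acts trivially on $H^*(F,\QQ)$, so its Lefschetz number is $e(F)=e(S)$. It is also the integral over $S$, with respect to $e$, of the Lefschetz numbers of the local monodromies. These are $1$ at the regular points, and $0$ at the critical points by A'Campo's theorem \cite{ac}. Hence $e(S)=e(S\setminus Z)$.

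(ii) The ring $H^*(S)\cong H^*(F)$ satisfies Poincar\'e duality with respect to $[S]=\nu_*[\tS]$. This gives the injectivity. Setting $D:=\nu^{-1}(Z)$, we have the exact sequence
\begin{equation}\label{mv}
\dots\to H^i(S)\to H^i(\tS)\oplus H^i(Z)\to H^i(D)\to H^{i+1}(S)\to\dots
\end{equation}
Since $H^3(D)=0$, the map $\nu^*$ is onto in degree $3$. Then $b_1(\tS)=b_3(\tS)=b_3(F)=b_1(F)$, so it is also onto in degree $1$.
\end{proof}

\section{The canonical bundle on the critical curve}

In this section $f$ is projective, and $S$ is singular and rationally invisible. We write $\omega:=\hol_X(K_X)$. Since $S$ is a principal divisor, $\omega|_S=\omega_S$.

We shall use twice the following theorem of Koll\'ar \cite[Theorem 2.1]{ko}: {\em if $h:Y\to B$ is a surjective projective morphism and $Y$ is smooth, then the sheaves $R^ih_*\omega_Y$ are torsion free.}

The {\bf adjoint ideal} $\fa\subset\hol_X$ is the ideal containing $t$ such that $\nu_*\omega_{\tS}=\fa\,\omega_S$ (see \cite[9.3.E]{la}). Let $C$ be a component of $Z$, with ideal $I_C$. A transversal slice through a general point of $C$ cuts $S$ in a plane curve singularity, the {\bf transversal singularity} along $C$, and $\fa$ induces its conductor. Therefore, at a general point of $C$:
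\begin{enumerate}
\item[(a)] $\fa\subset I_C$, with equality if the transversal singularity is a node;
\item[(b)] $\fa\subset(z,y^2)$ if it is $z^2=y^n$ with $n\geq4$;
\item[(c)] $\fa\subset I_C^2$ if it has multiplicity at least $3$.
\end{enumerate}

\begin{proposition}\label{adjoint}
We have $\chi(\hol_{\tS})=\chi(\hol_F)$, and the sheaf $\omega/\fa\omega$ has no cohomology.

Consequently, if the ideal of a subscheme $V\subset X$ contains $\fa$, then $H^1(\omega|_V)=0$, and so $\chi(\omega|_V)\geq0$. This applies to every reduced curve $V\subset Z$.
\end{proposition}

\begin{proof}
By Koll\'ar's theorem $h^i(\omega_S)=h^i(\omega_F)$ for all $i$. By Grauert--Riemenschneider vanishing, it suffices to prove that the trace maps
$$H^i(\tS,\omega_{\tS})\to H^i(S,\omega_S)$$
are bijective. They are Serre dual to the maps $\nu^*:H^{2-i}(\hol_S)\to H^{2-i}(\hol_{\tS})$, so the case $i=2$ is clear.

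For $i=1$, Lemma \ref{topology} shows that both spaces have dimension $q(F)$, and that the composition $H^1(S,\CC)\to H^1(\tS,\CC)\to H^1(\hol_{\tS})$ is onto. This composition factors through $H^1(\hol_S)$.

For $i=0$ the trace map is injective. On the other hand $\nu^*$ embeds $H^2(F,\QQ)$ isometrically in $H^2(\tS,\QQ)$, so that
$$2p_g(\tS)+1=b^+(\tS)\geq b^+(F)=2p_g(F)+1 .$$
Hence the trace map is bijective.

Finally, $\omega|_V$ is a quotient of $\omega/\fa\omega$, whose support has dimension $1$. So $H^1(\omega|_V)$ is a quotient of $H^1(\omega/\fa\omega)=0$.
\end{proof}

We also need curves for which the opposite inequality holds. Let $c\leq1$ be the log canonical threshold of the pair $(X,S)$, and let $\sJ(cS)$ be the corresponding multiplier ideal.

\begin{proposition}\label{threshold}
Assume that $c<1$, and let $W_0$ be the subscheme defined by $\sJ(cS)$. Then $W_0$ is a nonempty reduced curve contained in $Z$, and $\omega|_{W_0}$ has no cohomology.
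\end{proposition}

\begin{proof}
As $(X,cS)$ is log canonical and not klt, $W_0$ is reduced and nonempty. It lies in $Z$ because $c<1$. It is enough to prove that $H^0(\omega|_{W_0})=0$, since then $W_0$ has no isolated points and Proposition \ref{adjoint} applies.

Let $m$ be a positive integer with $mc\in\ZZ$, and let $\rho:X'\to X$ be a resolution of the cyclic covering $u^m=t$. Then $R^i\rho_*\omega_{X'}=0$ for $i>0$, and
$$\rho_*\omega_{X'}=\bigoplus_{j=0}^{m-1}u^{-j}\,\omega\otimes\sJ\bigl(\tfrac jm S\bigr),$$
because a top degree form extends to $X'$ exactly when it is locally square integrable. By Koll\'ar's theorem for $f\circ\rho$, the sheaf $R^1f_*(\omega\otimes\sJ(cS))$ is torsion free. Hence every section of $\omega|_{W_0}$ extends to a section $\sigma\in H^0(X,\omega)$.

Write $\sigma=dt\wedge\sigma_t$ along the smooth fibres $X_t$. Given a closed $2$-form $\eta$ on $X$, set $p(t):=\int_{X_t}\sigma_t\wedge\eta$. For every $k\geq0$, and every closed disc $U\subset\Delta$ whose boundary avoids $0$, Stokes' theorem gives
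$$\int_{\partial U}t^kp(t)\,dt=\int_{f^{-1}(U)}d(t^k\sigma\wedge\eta)=0 .$$
So $p$ is holomorphic, and extends holomorphically across $0$.

The intersection forms of the smooth fibres define one and the same nondegenerate form on $H^2(X,\CC)=H^2(X_t,\CC)$. It follows that the class $[\sigma_t]$ stays bounded as $t\to0$, and so does $\int_{X_t}\sigma_t\wedge\overline{\sigma_t}$. Since $c<1$, Fubini's theorem shows that $|t|^{-2c}|\sigma|^2$ is integrable near $S$. This means that $\sigma$ is a section of $\omega\otimes\sJ(cS)$, so it vanishes on $W_0$.
\end{proof}

\section{The critical curve of a minimal family}

\begin{theorem}\label{structure}
Let $f$ be projective, with $K_X$ relatively nef, and let $S$ be singular and rationally invisible. Then one of the following holds.

(A) There is a connected reduced curve $W\subset Z$ such that $\omega$ has degree $0$ on every component of $W$, and $H^0(\omega|_W)=0$.

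(B) The fibre $S$ has normal crossings, and the number $\tau$ of its triple points satisfies $\tau=K_X\cdot Z>0$. Moreover, for each component $C$ of $Z$, the normal bundle in $X$ of the normalization of $C$ has degree $-b_C$, where $b_C$ is the number of branches of $C$ at the triple points.
\end{theorem}

\subsection{Seminormal critical curves}

By a theorem of Ambro \cite{am}, {\em any union of log canonical centres of a log canonical pair is seminormal.} So let $W\subset Z$ be a reduced seminormal curve, with ideal $I$. In suitable local coordinates $W$ consists of one, two or three coordinate axes. We speak accordingly of smooth, double and triple points of $W$. Let $\delta$ be the number of double points, and $\tau$ the number of triple points.

The function $t$ lies in the symbolic square $I^{(2)}$, the intersection of the squares of the ideals of the branches. At smooth points $I^{(2)}=I^2$. The same holds at double points, where $I=(z,xy)$. At a triple point
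$$I=(xy,yz,zx),\qquad I^{(2)}=(xyz,\,x^2y^2,\,y^2z^2,\,z^2x^2)=I^2+\CC\,xyz .$$

\begin{lemma}\label{triple}
At a triple point of $W$, either $t\in I^2$, and then $c\leq3/4$, or $t=xyz$ in suitable coordinates.
\end{lemma}

\begin{proof}
In the first case $S$ has multiplicity at least $4$ at the point. In the second case we may assume that $t=xyz+h$ with $h\in I^2$. The partial derivatives of $h$ lie in $\mathfrak mI$, where $\mathfrak m$ is the maximal ideal. By Nakayama's lemma, the Jacobian ideal of $xyz+sh$ equals $I$ for all $s$. Since $h\in\mathfrak mI$, the family $xyz+sh$ is trivialized by the flow of a vector field vanishing at the origin.
\end{proof}

For a component $C$ of $W$ we use the following notation.
\begin{itemize}
\item $\tC$ is the normalization of $C$, $g_C$ is its genus, and $k_C:=K_X\cdot C$.
\item $a_C$, respectively $b_C$, is the number of points of $\tC$ lying over double, respectively triple, points of $W$. We call these the marked points. Thus $\sum a_C=2\delta$ and $\sum b_C=3\tau$.
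\item $N_C^\vee$ is the conormal bundle of the immersion $\tC\to X$. It has degree $k_C+2-2g_C$.
\item $E_C\subset N_C^\vee$ is the rank two subsheaf generated by $I$.
\item $q_C\in H^0(S^2N_C^\vee)$ is the quadratic part of $t$ along $C$. We regard it as a rational section of $S^2E_C$. As such, it is regular wherever $t\in I^2$.
\end{itemize}

Along the $x$-axis, $E_C$ has basis $z,xy$ at a double point, and $xy,xz$ at a triple point. Hence
\begin{equation}\label{degE}
\deg E_C=\deg N_C^\vee-a_C-2b_C=k_C+2-2g_C-a_C-2b_C .
\end{equation}
We shall only consider curves with $\chi(\omega|_W)=0$, that is,
\begin{equation}\label{chi}
\sum_C(k_C+1-g_C)=\delta+2\tau .
\end{equation}
For these curves, \eqref{degE} gives
\begin{equation}\label{sumE}
\sum_C\deg E_C=-K_X\cdot W-2\tau .
\end{equation}

\subsection{Proof of Theorem \ref{structure}}

Recall that the log canonical threshold of a reduced plane curve singularity is $1$ for a node, $5/6$ for an ordinary cusp, and at most $3/4$ in all other cases. We argue according to the value of $c$.

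\medskip
{\bf Step 1: the case $c=1$.} All transversal singularities are nodes. So every component of $Z$ is a log canonical centre of $(X,S)$, and $Z$ is seminormal. The scheme defined by $\fa$ is generically reduced by (a), and it has no embedded points because $H^0(\omega/\fa\omega)=0$. Hence it is $Z$. So $\omega|_Z$ has no cohomology, and we take $W=Z$.

The discriminant of $q_C$ is a nonzero rational section of $(\det E_C)^2$, regular except over the triple points. There $t=xyz=x^{-1}(xy)(xz)$ by Lemma \ref{triple}, so the discriminant has a double pole. Let $n\geq0$ be the total number of zeros of these discriminants. By \eqref{sumE},
$$n-6\tau=-2K_X\cdot Z-4\tau .$$
The equality $e(Z)=0$ reads $\sum(2-2g_C)=\delta+2\tau$. Together with \eqref{chi} it gives $2K_X\cdot Z=\delta+2\tau$. Therefore $n+\delta=0$, that is, $n=\delta=0$.

Thus $q_C$ is nondegenerate at every smooth point of $Z$, and $S$ has normal crossings. Moreover $K_X\cdot Z=\tau$ and $\deg E_C=-b_C$, whence $\deg N_C^\vee=b_C$. If $\tau>0$ we obtain (B). If $\tau=0$, then any connected component of $Z$ satisfies (A), since $K_X$ is relatively nef.

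\medskip
{\bf Step 2: the choice of $W$ when $c<1$.} The components of the curve $W_0$ of Proposition \ref{threshold} are log canonical centres of $(X,cS)$, and the transversal singularity along each of them has threshold exactly $c$.

Among the nonempty unions $W$ of components of $W_0$ with $\chi(\omega|_W)=0$, choose a minimal one. It is seminormal. By Proposition \ref{adjoint} it is connected, $H^0(\omega|_W)=0$, and $\chi(\omega|_{W'})>0$ for every nonempty proper subcurve $W'\subset W$. In order to obtain (A), it remains to prove that $k_C=0$ for all components $C$ of $W$.

If $W$ is smooth, then it is irreducible and $k_W=g_W-1$. If $W$ is singular, we claim that
\begin{equation}\label{stable}
k_C+2-g_C\leq a_C+b_C\qquad\text{for every component }C.
\end{equation}
Indeed, let $V$ be the reduced union of $\mathrm{Sing}\,W$ and of the components other than $C$. Then $\chi(\omega|_V)>0$. The kernel of $\omega|_W\to\omega|_V$ consists of the sections of $\omega|_{\tC}$ vanishing at the marked points. Its Euler characteristic $k_C+1-g_C-a_C-b_C$ is therefore negative.

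\medskip
{\bf Step 3: the case $c=5/6$.} The transversal singularities along $W$ are ordinary cusps, so $\tau=0$ by Lemma \ref{triple}. By \eqref{sumE} it is enough to prove that $\deg E_C\geq0$ for every $C$.

The form $q_C$ has rank one. So it is a nonzero regular section of $\Lambda^2$ for a line subbundle $\Lambda\subset E_C$. Take local coordinates in which $C$ is the $x$-axis, and consider the part of $t$ which is cubic in $y,z$. A change of coordinates modifies it by multiples of the partial derivatives of $q_C=\alpha(x)\ell^2$, and these are divisible by the linear form $\ell$. So the cubic part defines a rational section $r_C$ of $(E_C/\Lambda)^3$. It is nonzero, since the transversal singularity is an ordinary cusp. We obtain
$$6\deg E_C=\sum_{p\in\tC}\bigl(3\,\mathrm{ord}_p\,q_C+2\,\mathrm{ord}_p\,r_C\bigr).$$

We check that each summand is nonnegative. This is clear at the unmarked points. At a double point $p$ write $t=\Phi(z,xy)$, where $\Phi$ is a quadratic form with holomorphic coefficients. Along the $x$-axis the cubic part is
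$$x^{-1}(xy)\,\Phi_y(z,xy)+z\,\Phi_z(z,xy),$$
where the subscripts denote derivatives of the coefficients. So $\mathrm{ord}_p\,r_C\geq-1$. If $\Phi(p)=0$, then $\mathrm{ord}_p\,q_C\geq1$, and the summand is positive.

Suppose that $\Phi(p)\neq0$. The discriminant of $\Phi$ vanishes on both branches, so it lies in $I$. Completing the square, we find $t\equiv u\ell^2$ modulo $I^3$, with $u$ a unit and $\ell\in I$. Hence $r_C$ is regular at $p$, and the summand is again nonnegative.

\medskip
{\bf Step 4: the case $c\leq3/4$.} Here we apply Proposition \ref{adjoint} to a thickening of $W$. No transversal singularity along $W$ is a node, so $t\in I^2$ everywhere by Lemma \ref{triple}. Each $q_C$ has rank at most one.

Let $\sN:=I/I^{(2)}$. At smooth and double points it is free of rank $2$ over $\hol_W$. At a triple point it is the direct sum of the three modules generated by $xy$, $yz$, $zx$, each isomorphic to the structure sheaf of a union of two axes. Thus $\sN\subset\bigoplus_CE_C$ has colength $2\delta+3\tau$, and it contains all the sections which vanish at the marked points. By \eqref{chi} and \eqref{sumE},
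\begin{equation}\label{chiN}
\chi(\omega\otimes\sN)=-K_X\cdot W-\tau=\sum_C\Bigl(1-g_C-\frac{a_C}2-b_C\Bigr).
\end{equation}

Let $\Sigma$ be the set of components with $q_C\neq0$. For $C\in\Sigma$, let $\Lambda_C\subset E_C$ be the line subbundle such that $q_C\in H^0(\Lambda_C^2)$. Set
$$\sK:=\sN\cap\bigoplus_{C\in\Sigma}\Lambda_C .$$
We claim that
\begin{equation}\label{chiK}
\chi(\omega\otimes\sK)\geq\sum_{C\in\Sigma}\Bigl(k_C+1-g_C-\frac{a_C}2-b_C\Bigr).
\end{equation}
The left hand side equals $\sum_\Sigma(k_C+1-g_C)$, plus half the number of zeros of the sections $q_C$ for $C\in\Sigma$, minus the colength of $\sK$ in $\bigoplus_\Sigma\Lambda_C$. At a singular point of $W$, this colength is at most the number of branches belonging to $\Sigma$. This accounts for the terms $b_C$.

At a double point $p$ write again $t=\Phi(z,xy)$. If $\Phi(p)=0$, then $q_C$ vanishes at $p$ on each branch belonging to $\Sigma$, so each such branch contributes at least $\frac12-1$. If $\Phi(p)\neq0$, then both branches belong to $\Sigma$, and the two line subbundles have the same fibre in $\sN\otimes\CC(p)$, determined by the rank one form $\Phi(p)$. The colength is then $1$, which is $\frac12$ for each branch. This proves \eqref{chiK}.

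Let $I'\subset I$ be the inverse image of $\sK$. The sheaf $\hol_X/I'$ is an extension of $\hol_W$ by the torsion free sheaf $\sN/\sK$, so it has no embedded points. By (b) and (c), the inclusion $\fa\subset I'$ holds at the general point of each component of $W$, hence it holds everywhere. Proposition \ref{adjoint}, together with \eqref{chiN} and \eqref{chiK}, gives
$$0\leq\chi(\omega/I'\omega)=\chi\bigl(\omega\otimes(\sN/\sK)\bigr)\leq-\sum_{C\in\Sigma}k_C+\sum_{C\notin\Sigma}\Bigl(1-g_C-\frac{a_C}2-b_C\Bigr).$$
For $C\notin\Sigma$ the term in parentheses is at most $-k_C/2$. This follows from \eqref{stable} if $W$ is singular, and from $k_W=g_W-1\geq0$ if $W$ is smooth. Since all $k_C$ are nonnegative, they all vanish, and the theorem is proved. \qed

\section{Triple points and the intersection form}

We now bring in integral coefficients.

\begin{proposition}\label{notriple}
In the situation of Theorem \ref{structure}, assume that $S$ is invisible and that $\chi(\hol_F)>0$. Then (B) does not occur.
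\end{proposition}

\begin{proof}
Assume (B). The normalization $\nu:\tS\to S$ is a smooth surface, and $D=\nu^{-1}(Z)$ is a nodal curve, with three nodes over each triple point. For a component $C$ of $Z$, let $D_C$ be the part of $D$ lying over $C$. Its normalization $\tD_C$ is an \'etale double covering of $\tC$, possibly disconnected.

\medskip
{\bf Step 1: intersection numbers.} On $\tD_C$, the pull back of the normal bundle of $\tC$ splits as the sum of two line bundles, given by the two branches of $S$. They are exchanged by the covering involution, and one of them is the normal bundle of $\tD_C\to\tS$. So the latter has degree $-b_C$. There are $2b_C$ points of $\tD_C$ over the nodes of $D$, whence
\begin{equation}\label{DC}
D\cdot D_C=b_C,\qquad D^2=3\tau>0 .
\end{equation}
The class $L:=\nu^*K_X=K_{\tS}+D$ is nef, and $L\cdot D=2K_X\cdot Z=2\tau$. The Hodge index theorem gives $L^2\leq4\tau/3$, so that
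$$K_{\tS}\cdot L=L^2-2\tau<0 .$$
In particular $p_g(\tS)=0$, and every class in $H^2(\tS,\ZZ)$ comes from a line bundle.

\medskip
{\bf Step 2: all the numbers $b_C$ are even.} In this step we work modulo torsion. The lattice $M:=\nu^*H^2(S,\ZZ)$ is isometric to $H^2(F,\ZZ)$, so it is unimodular. Hence $H^2(\tS,\ZZ)=M\oplus M^\perp$, and we can write
$$K_{\tS}=u+v,\qquad u\in M,\quad v\in M^\perp .$$
Let $\mathcal V$ be a line bundle of class $v$. As $v\cdot(v-K_{\tS})=0$, Riemann--Roch and Proposition \ref{adjoint} give $\chi(\mathcal V)=\chi(\hol_F)>0$. Since $L\in M$, we have $u\cdot L=K_{\tS}\cdot L<0$, so $H^2(\mathcal V)=0$ by Serre duality. Therefore $\mathcal V$ has a nonzero section.

But $M$ contains an ample class, because $S$ is projective and $\nu$ is finite, and $v$ is orthogonal to it. So $v=0$. It follows that $D=L-K_{\tS}$ lies in $M$, say $D=\nu^*d$. By \eqref{DC}, the number $b_C=2\,d\cdot C$ is even.

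\medskip
{\bf Step 3: a cycle modulo $2$.} We now take coefficients in $\FF_2$. By Lemma \ref{topology}, $\nu^*$ is injective on $H^2(S)$ and maps $H^1(S)$ onto $H^1(\tS)$. The first fact and \eqref{mv} show that $H^1(\tS)\oplus H^1(Z)\to H^1(D)$ is onto. The second shows that the image of the first summand is contained in the image of the second. So $H^1(Z)\to H^1(D)$ is onto, and dually
$$\nu_*:H_1(D,\FF_2)\to H_1(Z,\FF_2)$$
is injective.

Since $b_C$ is even, the sum of the marked points of $\tC$ is the boundary of a $1$-chain $\gamma_C$. Let $\gamma$ be the sum of the full inverse images of these chains in the normalization $\tD$ of $D$. Its boundary is the sum of all the points of $\tD$ lying over the nodes. Each node has two inverse images, so $\gamma$ defines a cycle in $D$.

The class of this cycle is nonzero. Indeed, let $\Pi\subset D$ be the set of nodes, which is nonempty, and let $\widetilde\Pi\subset\tD$ be its inverse image. Then the composition
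$$H_1(D)\to H_1(D,\Pi)\cong H_1(\tD,\widetilde\Pi)\to H_0(\widetilde\Pi)$$
sends the class to $\partial\gamma\neq0$. However $\nu_*\gamma=2\sum\gamma_C=0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

Let $f$ be projective, and let $S$ be singular and invisible. Recall that all the fibres of $f$ are then irreducible.

\subsection{Reduction to a minimal family}

If $K_X$ is not relatively nef, there is an extremal contraction $\pi:X\to Y$ over the base. By Mori's classification (\cite{mo}, \cite[Theorem 1.32]{km}), $\pi$ is a conic bundle over a smooth surface, or a del Pezzo fibration over a curve, or it contracts a divisor to a point, or it is the blow up of a smooth curve $\Gamma$ in a smooth threefold.

A divisor contracted to a point would be a whole fibre of $f$, which is impossible for a birational contraction. In the last case, let $f':Y\to\Delta$ be the induced family. The formula for the cohomology of a blow up gives
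$$R^if_*\ZZ\cong R^if'_*\ZZ\oplus R^{i-2}(f'|_\Gamma)_*\ZZ$$
(compare \cite[Section 4]{cksw}). Both summands are locally constant. So the central fibre of $f'$ is invisible, and $\Gamma$ is \'etale over $\Delta$. If $f'$ were smooth, then $f$ would be smooth too. Hence $f'$ satisfies our hypotheses, and its general fibre is birational to $F$.

After finitely many steps we may assume that either $K_X$ is relatively nef, or $\pi$ is a del Pezzo fibration or a conic bundle.

\subsection{Del Pezzo fibrations and conic bundles}

For a del Pezzo fibration, $-K_X$ is relatively ample. Let $Z'$ be a connected component of $Z$. Proposition \ref{adjoint} gives $\chi(\hol_{Z'})\geq-K_X\cdot Z'$. Hence both numbers equal $1$, and $Z'\cong\PP^1$. This contradicts $e(Z)=0$.

Let now $\pi$ be a conic bundle. The central fibre $Y_0$ of $Y\to\Delta$ is reduced and irreducible, because $S$ is. If $Z$ were contained in finitely many conics, we would again have $e(Z)>0$. So the general conic over $Y_0$ is singular, and it is a pair of distinct lines $\ell,\ell'$ since $S$ is reduced.

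As $S$ is irreducible, $\ell$ and $\ell'$ belong to one connected family of curves. Thus $2[\ell]$ is the class of a conic in $H_2(X,\ZZ)=H_2(F,\ZZ)$. On $F$ we obtain an integral class with $[\ell]^2=0$ and $K_F\cdot[\ell]=-1$. This contradicts Wu's formula, by which these two numbers have the same parity.

\subsection{Minimal families}

There remains the case where $K_X$ is relatively nef. Then $F$ is a minimal surface of nonnegative Kodaira dimension, and Theorem \ref{structure} applies. For Kodaira dimension $1$ there is nothing to prove.

Assume that $F$ is of general type. Then $\chi(\hol_F)>0$, so Proposition \ref{notriple} excludes (B), and there is a curve $W$ as in (A). By the relative base point free theorem \cite[Theorem 3.24]{km}, $\omega^m$ is relatively generated for all large $m$. A globally generated line bundle of degree zero on a connected reduced curve is trivial. Applying this to two consecutive values of $m$, we see that $\omega|_W$ is trivial. This contradicts $H^0(\omega|_W)=0$.

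Assume finally that $F$ has Kodaira dimension $0$, and let $m$ be the order of $K_F$. Then $m\in\{1,2,3,4,6\}$, and $m=6$ occurs only for bielliptic surfaces \cite[V.5 and VI.1]{bhpv}. Suppose that $m\neq6$, so that $m=p^r$ for a prime $p$ and some $r\geq0$.

Since the fibres are reduced and irreducible, $\omega^m$ is trivial. Let $X'\to X$ be the associated \'etale cyclic covering of degree $m$. It is a projective family of surfaces, with trivial canonical bundle and with a reduced singular central fibre $S'$. Let $F'$ be its general fibre.

The direct image of the constant sheaf $\FF_p$ from $X'$ to $X$ is a successive extension of constant sheaves $\FF_p$, because the covering group is a $p$-group. So $H^*(X',F';\FF_p)=0$. The integral groups are finitely generated, hence also $H^*(X',F';\QQ)=0$. Thus $S'$ is rationally invisible. But neither alternative of Theorem \ref{structure} can hold when the canonical bundle is trivial.

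This contradiction shows that $m=6$, and Theorem \ref{main} is proved. \qed

\section{A counterexample of general type which is not projective}

Take two nodal plane cubics in general position. Blow up eight of their nine intersection points, and then one further point on the second cubic. Call $\tS$ the resulting surface, $R$ the last exceptional curve, and $P,Q$ the strict transforms of the cubics. Then
$$P-Q\sim R,\qquad R\cdot P=0,\qquad R\cdot Q=1 .$$
The curve $D=P+Q$ has three nodes, and the normalizations of $P$ and $Q$ each contain three points lying over them. Identifying the two normalizations suitably, one obtains a normal crossing surface $S$ with normalization $\nu:\tS\to S$. Its singular curve $Z$ is a projective line with three points identified, and its dual complex is the dunce hat. The analogous gluing without the last blow up appears in Rollenske's work \cite{ro}.

We use the following result from the preprints \cite{so1,so2}. The previous sections do not depend on it.

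\begin{theorem}[Soukhanov]\label{soukhanov}
For a suitable choice of the cubics and of the last point, $S$ is the central fibre of a family of surfaces $f:X\to\Delta$. Its general fibre is a simply connected minimal surface of general type with $p_g=0$ and $b_2=9$.
\end{theorem}

\begin{proposition}\label{dunce}
The family of Theorem \ref{soukhanov} is a homotopy fibre bundle, and it is not projective.
\end{proposition}

\begin{proof}
Since $S$ is reduced, $f$ has a section. Hence $\pi_1(F)\to\pi_1(X)$ is onto, and $S$ is simply connected. In particular $H^1(S,\ZZ)=0$, and $H^2(S,\ZZ)$ is torsion free.

Consider the sequence \eqref{mv} with integral coefficients. The map $H^1(Z)\to H^1(D)$ is an injection between free groups of rank $2$. Its cokernel is finite and embeds in $H^2(S)$, so it is zero. We are left with
$$0\to H^2(S)\to H^2(\tS)\oplus\ZZ\to\ZZ^2\to H^3(S)\to0,$$
where the middle map is $(x,n)\mapsto(x\cdot P-n,\ x\cdot Q-n)$. This map is onto, as one sees by taking $x=R$. Therefore $H^3(S)=0$, and $\nu^*$ identifies $H^2(S)$ with $(P-Q)^\perp=R^\perp$.

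As $R^2=-1$ and $b_2(\tS)=10$, this lattice is unimodular of rank $9$. The specialization map $H^2(S)\to H^2(F)$ preserves the intersection form, and $b_2(F)=9$, so it is bijective. It is also bijective in the other degrees. By Whitehead's theorem, $F\to S$ is a homotopy equivalence.

Finally, every line bundle on $S$ has degree zero on the curve $\nu(R)$. So $S$ is not projective.
\end{proof}

\begin{remark}
This example has the shape described in (B), with $\tau=1$. In the notation of the proof of Proposition \ref{notriple}, we have $v=R$. The effective divisor produced there by Riemann--Roch does exist, and it is exactly the obstruction to projectivity.
\end{remark}

Theorem \ref{main}, Example \ref{examples} and Proposition \ref{dunce} together give the following picture.

\begin{theorem}
Consider $\ZZ$-homology fibre bundles $f:X\to\Delta$ with connected fibres, where $X$ is a complex manifold of dimension $3$.
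\begin{enumerate}
\item If $f$ is projective and $F$ is of general type or ruled, then $f$ is smooth.
\item If $f$ is projective, $F$ has Kodaira dimension $0$, and the canonical class of its minimal model has order different from $6$, then $f$ is smooth.
\item There are projective examples which are not smooth, with $F$ properly elliptic, and with $F$ bielliptic with canonical class of order $6$.
\item There are non projective examples which are not smooth, with $F$ simply connected and of general type.
\end{enumerate}
\end{theorem}

\end{document}
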